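\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\rel}{{}_{rel}}
\newcommand{\sC}{{}^{*}C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\mathfrak{S}}
\begin{document}

\title{\textbf{Centrifugal (centripetal) and Coriolis' accelerations as data determining the affine connection of space-time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{The centrifugal (centripetal) and Coriolis' accelerations of free particles in spaces with affine connections and metrics are compared with those of Einstein's theory, exactly and with no restriction on torsion or non-metricity. For a four-dimensional Einstein metric whose Weyl tensor has no real eigenvalue on a dense set, the Coriolis accelerations alone are shown to determine the free trajectories. Both accelerations together force the connection to be the Levi-Civita connection. This covers the Kerr field with any non-zero rotation. In contrast, every static metric shares both accelerations with an infinite-dimensional family of non-metric connections having other trajectories. The volume-preserving connections of this kind are characterized for all vacuum fields of Petrov types I, II and D, and are determined for the Schwarzschild field. For type D, uniqueness fails locally if and only if the Weyl eigenvalues are real on an open set.}
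\end{abstract}

\section{Introduction}

1. In a space with affine connections and metrics [$(\overline{L}_n,g)$-space] the relative acceleration of two neighbouring particles has a centrifugal (centripetal) part $a_z$ along their separation and a Coriolis part $a_c$ across it. Manoff \cite{M1}, \cite{M2} introduced this splitting and recovered from $a_z$ the radial tidal acceleration of the Schwarzschild field, using the Levi-Civita connection. He proposed to treat $a_z$ as the gravitational acceleration in general $(\overline{L}_n,g)$-spaces as well. The proposal raises an inverse problem: \emph{which of these spaces reproduce the accelerations of Einstein's theory of gravitation?}

2. The direct problem is well understood. Deviation equations with torsion and non-metricity are given in \cite{PO}, \cite{Ag}, \cite{vdV}. In the last of these papers van de Venn et al.\ find the tidal signatures of both fields to first order in a weak gravitational field.

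The uniqueness results closest to the present ones start from the whole curvature tensor. Among Levi-Civita connections it fixes the connection except in degenerate cases \cite{Ren}, \cite{H1}. Edgar \cite{Ed} gave genericity conditions on the curvature under which a symmetric connection is recognized as metric. In gauge theory the curvature does not always fix the potential \cite{WY}, but generically it does, because the Bianchi identity is then an invertible algebraic system \cite{Ro}, \cite{MS}. That idea is used below. The accelerations, however, contain only a part of the curvature. The Coriolis accelerations contain only Weyl's projective tensor \cite{We}, and Hall \cite{H2} showed that equal projective tensors need not imply equal trajectories. Moreover, generic statements do not decide special fields such as those of Kerr and Schwarzschild.

3. A connection with the same $a_z$ and $a_c$ as the Levi-Civita connection of $g$ is called here a \emph{twin} of $g$. Section 2 expresses this property by torsion and curvature. Section 3 contains the main result:

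\begin{quote}
\textit{Let $g$ be a four-dimensional Lorentzian Einstein metric whose Weyl tensor has no real eigenvalue on a dense set. Every affine connection with the Coriolis accelerations of $g$ is torsion-free and has the geodesics of $g$ as its trajectories. The only twin of $g$ is its Levi-Civita connection.}
\end{quote}

Section 4 shows that the hypothesis cannot be dropped, and that for Petrov type D it is exactly the condition for local uniqueness. It also characterizes the volume-preserving twins and finds them for the Schwarzschild metric. These are non-Riemannian spaces in which Manoff's interpretation of $a_z$ is exact for all observers and all directions.

4. All fields are smooth, the signature is $(-,+,\dots,+)$, and $c=1$. Free particles move on auto-parallel curves, as in \cite{M1} and \cite{vdV}. Standard facts on the Weyl tensor are taken from \cite{ES}. Two further published results, \cite{Br} and \cite{FS}, are stated where they are used. The main result depends on neither.

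\section{Centrifugal (centripetal) and Coriolis' accelerations of free particles}

1. Let $n\geq3$. Only the scalar product $g(X,Y)$ and the contravariant connection $\nabla$ of an $(\overline{L}_n,g)$-space enter the accelerations. Its covariant connection plays no role, and $\nabla$ is extended to tensors in the usual way. The torsion and the curvature are
\[
T(X,Y)=\nabla_XY-\nabla_YX-[X,Y],\qquad R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}.
\]
Let $u$ be the time-like velocity of a free flow, $\nabla_uu=0$, and let $\xi$ be a deviation field, $[u,\xi]=0$. A subscript $\perp$ denotes the projection orthogonal to $u$. The relative velocity and acceleration are $v=(\nabla_u\xi)_\perp$ and $\rel a=(\nabla_u\nabla_u\xi)_\perp$. Neither changes if $\xi$ is replaced by $\xi_\perp$, so we take $\xi\perp u$ at the event considered. From $\nabla_u\xi=\nabla_\xi u+T(u,\xi)$ one obtains the known equation
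\begin{equation}
\rel a=\big[R(u,\xi)u+(\nabla_uT)(u,\xi)+T(u,v)\big]_\perp . \label{dev}
\end{equation}
Every triple $(u,\xi,v)$ with $u$ time-like, $\xi\neq0$ and $\xi,v\perp u$ occurs in a free flow, since $u$ can be prescribed freely on a transversal hypersurface. Following \cite{M1}, put
\begin{equation}
a_z=\overline q\,\xi,\qquad \overline q=\frac{g(\xi,\rel a)}{g(\xi,\xi)},\qquad a_c=\rel a-a_z .
\end{equation}

2. Let $D$ be the Levi-Civita connection of $g$. Its curvature and accelerations are marked by a ring. We call $\nabla$ a \emph{twin} of $g$ if $a_z=\mathring a_z$ and $a_c=\mathring a_c$ for all triples at all events. A twin is \emph{proper} if $\nabla\neq D$. It is \emph{volume-preserving} if it has locally a parallel volume form, i.e.\ if $\tr R(X,Y)=0$.

Write $\nabla_XY=D_XY+K_XY$ and $K(X,Y)=K_XY$. If $T=0$, then $K$ is symmetric and
\begin{equation}
R(X,Y)-\mathring R(X,Y)=(D_XK)_Y-(D_YK)_X+[K_X,K_Y]. \label{RK}
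\end{equation}
For a bilinear form $P$ define
\[
\Delta_P(X,Y)Z=P(X,Z)Y-P(Y,Z)X+[P(X,Y)-P(Y,X)]Z .
\]
This tensor obeys the first Bianchi identity, and
\begin{align}
\Delta_P(u,\xi)u&=P(u,u)\,\xi+[P(u,\xi)-2P(\xi,u)]\,u, \label{DP}\\
\tr\Delta_P(X,Y)&=(n+1)[P(X,Y)-P(Y,X)]. \label{trP}
\end{align}

\paragraph{Information contained in the accelerations}

(a) \textit{The equality $a_c=\mathring a_c$ holds for all triples if and only if $T=0$ and $R=\mathring R+\Delta_P$ for some $P$.}

Proof: Sufficiency follows from (\ref{dev}) and (\ref{DP}). Conversely, the part of (\ref{dev}) linear in $v$ shows that $T(u,v)$ lies in the span of $u$ and $\xi$ for every non-zero $\xi\perp u$. Since $n\geq3$, it is parallel to $u$. For independent time-like $u,u'$ the vector $T(u,u')$ is therefore parallel to both. Hence $T=0$.

Put $\Delta=R-\mathring R$. Modulo $u$, every vector is an eigenvector of the map $\xi\mapsto\Delta(u,\xi)u$, so the map is a multiple of the identity. Its trace shows that the factor is $P_1(u,u)$ with $P_1$ symmetric and bilinear. By (\ref{DP}), the vector $Z=(\Delta-\Delta_{P_1})(u,\xi)u$ satisfies $Z^au^b=Z^bu^a$ for time-like $u$, and hence as a polynomial identity. Thus $Z=3P_2(u,\xi)u$ with $P_2$ bilinear. Taking $\xi=u$ shows that $P_2$ is skew. The tensor $\Delta'=\Delta-\Delta_{P_1+P_2}$ now satisfies $\Delta'(u,\xi)u=0$. It is totally skew, and the first Bianchi identity gives $\Delta'=0$. $\square$

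\medskip
(b) \textit{The connection is a twin if and only if $T=0$ and $R=\mathring R+\Delta_P$ with $P$ skew. It is a volume-preserving twin if and only if $T=0$ and $R=\mathring R$.}

Proof: In the situation of (a), $a_z-\mathring a_z=P(u,u)\xi$ by (\ref{DP}). The second statement then follows from (\ref{trP}). $\square$

\medskip
\textit{Special case:} projective change \cite{We}. Let
\begin{equation}
K_XY=\psi(X)Y+\psi(Y)X \label{proj}
\end{equation}
for a 1-form $\psi$. These are exactly the symmetric $K$ that preserve the unparametrized trajectories. By (\ref{RK}) the curvature changes by $\Delta_P$ with
\begin{equation}
P_{ab}=D_a\psi_b-\psi_a\psi_b . \label{Ppsi}
\end{equation}
The same holds with any torsion-free connection in place of $D$.

\textit{Remark}. The accelerations refer to the affine parameter of $\nabla$. Replacing $u$ by $\phi u$, with $\phi=1$ at the event, adds $u(\phi)v$ to $\rel a$. For particles at relative rest the comparison is therefore independent of the parameter.

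\section{Determination of the connection by the accelerations}

In this section $n=4$ and $\mathring R_{ab}=\Lambda g_{ab}$ with any constant $\Lambda$. The Weyl tensor $C$ acts on bivectors by $F_{ab}\mapsto\frac12C_{abcd}F^{cd}$. Let $Q$ be its restriction to the complex self-dual bivectors. The eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $Q$ are the \emph{Weyl eigenvalues}. Their sum is zero. Put
\begin{equation}
\mathcal D=\prod_{j,k=1}^{3}\mathrm i\,(\lambda_j-\overline\lambda_k).
\end{equation}
If $\lambda_j=\overline\lambda_k$ with $j\ne k$, the third eigenvalue is real. Hence $\mathcal D\neq0$ \emph{if and only if no Weyl eigenvalue is real}.

\subsection{Coriolis' acceleration}

The dual tensor $\sC$ has the symmetries of a Weyl tensor. It defines a map of symmetric tensors,
\[
L(s)_{bd}=\sC_{cbed}\,s^{ce},
\]
which annihilates $g$ and has trace-free values. (Its kernel consists of the Weyl compatible tensors of \cite{MM}.) On tensors $K_{abc}=g_{ad}K^d{}_{bc}$, symmetric in $b,c$, let $L$ act on the last two indices, and put
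\[
(\pi K)_{abc}=\tfrac12(K_{bca}+K_{cba}).
\]

\paragraph{Properties of connections with the Coriolis accelerations of $g$}

(a) \textit{If $a_c=\mathring a_c$ for all triples, then}
\begin{equation}
(\pi L+L\pi)K=0 . \label{key}
\end{equation}

Proof: By 2(a), $T=0$ and $R=C+\Delta_P$, the cosmological term being absorbed in $P$. Let $\cyc$ be the cyclic sum over $X,Y,Z$. For an Einstein metric $\cyc(D_XC)(Y,Z)=0$. Since $K$ is symmetric, the second Bianchi identity of $\nabla$ becomes
\begin{equation}
\cyc\,[K_X,C(Y,Z)]\,w=-\cyc\,\Delta_{\nabla_XP}(Y,Z)\,w \label{bi}
\end{equation}
for every vector $w$. On the right, the coefficient of $w$ is a multiple of the exterior derivative of the skew part of $P$. It vanishes by (\ref{trP}), because $\tr R$ is a closed form. So the right side lies in the span of $X,Y,Z$. It is annihilated by $\zeta=\epsilon(X,Y,Z,\cdot)$, where $\epsilon$ is the volume form of $g$.

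The left side equals $\pm\zeta_d[K_e,\sC^{ed}]w$, where $\sC^{ed}$ is the matrix $\sC^a{}_b{}^{ed}$. Every covector can be written as such a $\zeta$. Therefore
\[
\zeta^a\zeta^d\big(K_a{}^{ce}\,\sC_{cbed}+\sC_{caed}\,K^{ce}{}_b\big)=0\qquad\text{for all }\zeta .
\]
After symmetrization in $a,d$ the two terms are $(\pi LK)_{bad}$ and $(L\pi K)_{bad}$. $\square$

\medskip
The tensors with $K_{ab}{}^b=0$ form a space of dimension 36. Let $\mathcal E$ be the endomorphism of this space that sends $K$ to the part of $(\pi L+L\pi)K$ trace-free in the last two indices. Let $L_0$ be the restriction of $L$ to trace-free symmetric tensors.

\medskip
(b) \textit{For every Petrov type,}
\begin{equation}
\det L_0=\mathcal D,\qquad \det\mathcal E=c_0\,\mathcal D^4, \label{det}
\end{equation}
\textit{where $c_0$ is a non-zero numerical constant.}

Proof: Both sides are continuous in $C$, and the Weyl tensors with distinct eigenvalues are dense. So let the $\lambda_j$ be distinct. Work in a complex frame with $g_{ab}=\delta_{ab}$. Let $I_j$ and $J_k$ be the self-dual and anti-self-dual eigenbivectors, regarded as skew matrices with square $-1$. Distinct $I$'s anticommute, distinct $J$'s anticommute, and each $I_j$ commutes with each $J_k$. We have
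\begin{align*}
C&=\tfrac12\sum\lambda_j\,I_j\otimes I_j+\tfrac12\sum\overline\lambda_k\,J_k\otimes J_k,\\
L(s)&=\tfrac{\mathrm i}2\sum\lambda_j\,I_j^{-1}sI_j-\tfrac{\mathrm i}2\sum\overline\lambda_k\,J_k^{-1}sJ_k .
\end{align*}
The ten matrices $s_0=1$ and $s_{jk}=I_jJ_k$ form a basis $(s_A)$ of the symmetric matrices, with $s_A^2=1$ and $\tr(s_As_B)=4\delta_{AB}$. Since $\sum\lambda_j=0$,
\begin{equation}
Ls_A=d_As_A,\qquad d_0=0,\qquad d_{jk}=\mathrm i\,(\lambda_j-\overline\lambda_k). \label{dA}
\end{equation}
This proves the first formula.

Further, $s_As_B=\varepsilon_{AB}s_Bs_A$ with
\[
\varepsilon_{0B}=1,\qquad \varepsilon_{jk,lm}=N_{jl}N_{km},\qquad N_{jl}=2\delta_{jl}-1 .
\]
Every $K$ has a unique expansion $K_{abc}=\sum_A(s_Ax_A)_a(s_A)_{bc}$ with ten vectors $x_A$. The map $L$ multiplies $x_A$ by $d_A$. Also
\[
\tfrac14(\pi K)_{abc}(s_A)_{bc}=\tfrac14\sum_B(s_Bs_As_Bx_B)_a=\tfrac14\sum_B\varepsilon_{AB}(s_Ax_B)_a ,
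\]
so that $\pi$ acts by
\begin{equation}
x_A\longmapsto\tfrac14\sum_B\varepsilon_{AB}\,x_B . \label{pi}
\end{equation}
The condition $K_{ab}{}^b=0$ means $x_0=0$. Hence $\mathcal E$ acts by
\[
x_{jk}\longmapsto\tfrac{\mathrm i}4\sum_{l,m}N_{jl}N_{km}(\lambda_j+\lambda_l-\overline\lambda_k-\overline\lambda_m)\,x_{lm}.
\]
It consists of four copies of the matrix $\frac{\mathrm i}4(S\otimes N-N\otimes\overline S)$, where $S_{jl}=N_{jl}(\lambda_j+\lambda_l)$. Explicitly,
\[
S+zN=\begin{pmatrix}2\lambda_1+z&\lambda_3-z&\lambda_2-z\\ \lambda_3-z&2\lambda_2+z&\lambda_1-z\\ \lambda_2-z&\lambda_1-z&2\lambda_3+z\end{pmatrix}.
\]
Let $e_2,e_3$ be the elementary symmetric functions of the $\lambda_j$. Then $\sum\lambda_j^2=-2e_2$ and $\sum\lambda_j^3=3e_3$, so
\begin{align*}
\det(S+zN)&=\prod(2\lambda_j+z)+2\prod(\lambda_j-z)-\sum(2\lambda_j+z)(\lambda_j-z)^2\\
&=-4(z^3+e_2z-e_3)=-4\prod(z-\lambda_j).
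\end{align*}
Thus $\det N=-4$, and $N^{-1}S$ has the eigenvalues $-\lambda_j$. The matrix
\[
S\otimes N-N\otimes\overline S=(N\otimes N)\,(N^{-1}S\otimes1-1\otimes N^{-1}\overline S)
\]
therefore has the determinant $4^6\prod_{j,k}(\overline\lambda_k-\lambda_j)$. $\square$

\medskip
(c) \textit{Let no Weyl eigenvalue be real on a dense set. Then an affine connection has the Coriolis accelerations of $g$ if and only if it has the form (\ref{proj}). In particular, its trajectories are the geodesics of $g$.}

Proof: Sufficiency follows from (\ref{Ppsi}) and 2(a). Conversely, $T=0$ by 2(a). The tensor (\ref{proj}) has $K_{ab}{}^b=2\psi_a$, so a projective change of $\nabla$ achieves $K_{ab}{}^b=0$. It does not alter $a_c$. Now $\mathcal EK=0$ by (a). By (b), $K$ vanishes on a dense set, and hence everywhere. $\square$

\medskip
\textit{Remark}. The determination is stable. Let $\nabla$ be any torsion-free connection, projectively normalized by $K_{ab}{}^b=0$. Write $R=C+\delta+\Delta_P$ with $\delta$ trace-free, so that $\delta$ measures $a_c-\mathring a_c$. The left side of (\ref{bi}) acquires the terms $\cyc(D_X\delta)(Y,Z)w$ and $\cyc[K_X,\delta(Y,Z)]w$. At an event with $\mathcal D\neq0$ it follows that $|K|\leq c_1(|D\delta|+|\delta||K|)$, where $c_1$ depends only on $C$ at the event and on the chosen norms. Hence $|\delta|\le1/(2c_1)$ implies the pointwise bound $|K|\leq2c_1|D\delta|$.

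\subsection{Centrifugal (centripetal) acceleration}

The centrifugal acceleration removes the remaining 1-form $\psi$.

\medskip
(d) \textit{Let no Weyl eigenvalue be real on a dense set. Then the only twin of $g$ is the Levi-Civita connection.}

Proof: By (c), (\ref{Ppsi}) and 2(b), a twin has the form (\ref{proj}) with
\begin{equation}
D_a\psi_b=\psi_a\psi_b+F_{ab},\qquad F_{ab}=-F_{ba}. \label{psi}
\end{equation}
Suppose that $\psi$ is not identically zero. Restrict to an open set where $\psi\neq0$ and $\mathcal D\neq0$.

\emph{Step 1: an algebraic consequence of (\ref{psi}).} The Ricci identity $2D_{[a}D_{b]}\psi_c=\mathring R_{abcd}\psi^d$ and $dF=0$ give
\begin{equation}
D_cF_{ab}=-\mathring R_{abcd}\psi^d+2\psi_cF_{ab}+\psi_bF_{ac}-\psi_aF_{bc}. \label{DF}
\end{equation}
Put $w_b=\psi^aF_{ab}$, $\Phi_{cb}=F_{ca}F^a{}_b$ and $E_{bc}=\mathring R_{abcd}\psi^a\psi^d$. From (\ref{psi}) and (\ref{DF}),
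\[
D^aF_{ab}=3w_b-\Lambda\psi_b,\qquad D_{(c}w_{b)}=\Phi_{bc}-E_{bc}+4\psi_{(b}w_{c)} .
\]
Using also $D^a\mathring R_{abcd}=0$, we find
\begin{align*}
D_{(c}D^aF_{|a|b)}&=3\Phi_{bc}-3E_{bc}+12\psi_{(b}w_{c)}-\Lambda\psi_b\psi_c,\\
D^aD_{(c}F_{|a|b)}&=-3\Phi_{bc}-E_{bc}+12\psi_{(b}w_{c)}-3\Lambda\psi_b\psi_c .
\end{align*}
The commutator $[D^a,D_c]F_{ab}=\Lambda F_{cb}+\mathring R_{acbd}F^{ad}$ is skew in $b,c$. So the two lines are equal, and
\begin{equation}
3\Phi_{bc}=E_{bc}-\Lambda\psi_b\psi_c . \label{alg}
\end{equation}
With $\nu=\psi_a\psi^a$, this gives $\Phi\psi=-\frac13\Lambda\nu\,\psi$ and $\tr\Phi=-\frac23\Lambda\nu$. The eigenvalues of the square of a skew endomorphism in dimension four occur in two equal pairs. One pair is $-\frac13\Lambda\nu$, so the other is zero. Hence $F$ is singular, i.e.\ $F\wedge F=0$.

\emph{Step 2: $\psi\wedge F=0$.} Otherwise restrict to an open set where $\psi\wedge F\neq0$. There $\psi$ is not in the image of the decomposable bivector $F$. Hence $\Lambda\nu=0$, $\tr\Phi=0$ and $\Phi\psi=0$. So $F$ is a non-zero null bivector whose null direction $\ell$ is orthogonal to $\psi$. As $\psi$ is not parallel to $\ell$, we have $\nu\neq0$, and so $\Lambda=0$.

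Put $G_{cd}=F^{ab}C_{abcd}$. Differentiate $F^{ab}F_{ab}=0$ and ${}^*F^{ab}F_{ab}=0$ by means of (\ref{DF}). The terms quadratic in $F$ vanish, because $\tr\Phi=0$, $\Phi\psi=0$ and ${}^*F^{ab}F_{ac}=0$. What remains is
\[
G_{cd}\psi^d=0,\qquad {}^*G_{cd}\psi^d=0 .
\]
The second equation says $\psi\wedge G=0$. Contracting it with $\psi$ gives $\nu G=0$. Thus $C$ annihilates $F\neq0$, and zero is a Weyl eigenvalue. This contradicts $\mathcal D\neq0$.

\emph{Step 3.} Differentiate $\psi\wedge F=0$ and use (\ref{psi}), (\ref{DF}) and $F\wedge F=0$. The result is $\psi_{[e}\mathring R_{ab]cd}\psi^d=0$. The cosmological term drops out of this equation, and its dual is $L(\psi\otimes\psi)=0$. By (\ref{det}) the kernel of $L$ is spanned by $g$. Hence $\psi=0$, a contradiction. $\square$

\medskip
\textit{Special case:} the Kerr metric, with or without $\Lambda$. The Weyl eigenvalues are non-zero real multiples of $M(r\pm\mathrm ia\cos\theta)^{-3}$, the sign depending on the orientation \cite{ES}. They are real only where
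\[
a\cos\theta\,(3r^2-a^2\cos^2\theta)=0 .
\]
For $Ma\neq0$ this set has no interior. Therefore \emph{no open region of a rotating Kerr space-time has a proper twin}, however slow the rotation.

\section{Centrifugal (centripetal) acceleration as gravitational acceleration in non-Riemannian spaces}

\subsection{Construction of twins}

In any dimension consider the system
\begin{equation}
K_{abc}=K_{(abc)},\qquad [K_X,K_Y]=0,\qquad (D_XK)_Y=(D_YK)_X . \label{sys}
\end{equation}
With the further requirement that the product $K_XY$ have a unit, this system and its link with Egorov metrics are known from the theory of Frobenius manifolds and $F$-manifolds \cite{Du}, \cite{LPR}. The next two statements adapt those computations to products without a unit.

\medskip
(a) \textit{Every solution of (\ref{sys}) gives a volume-preserving twin, with $\nabla_ag_{bc}=-2K_{abc}$. If $K\neq0$, its trajectories are not the geodesics of $g$.}

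Proof: By (\ref{RK}), $R=\mathring R$, and 2(b) applies. Equal trajectories would require $K_{abc}=g_{ab}\psi_c+g_{ac}\psi_b$. This is totally symmetric only for $\psi=0$. $\square$

\medskip
(b) \textit{In any signature, let}
\begin{equation}
g=g_{\alpha\beta}(y)\,dy^\alpha dy^\beta+\sum_{i=1}^m\eta_i(y,z)\,(dz^i)^2,\qquad
K=\sum_{i=1}^mf_i(z^i)\,\partial_i\otimes dz^i\otimes dz^i . \label{nf}
\end{equation}
\textit{Then $K$ solves (\ref{sys}) if and only if $f_j\partial_j\eta_i=f_i\partial_i\eta_j$ for $i\neq j$ (no sums). Conversely, a solution of (\ref{sys}) with all $K_X$ diagonalizable over $\mathbb R$ has this form near every point of a dense open set.}

Proof: Suppose that in some frame $K$ is a diagonal matrix of 1-forms $\chi_a$. Let $\Gamma^a{}_b$ be the connection forms of $D$. The last equation of (\ref{sys}) then reads
\begin{equation}
d\chi_a=0,\qquad \Gamma^a{}_b\wedge(\chi_b-\chi_a)=0\qquad\text{(no sums)}. \label{chi}
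\end{equation}
For (\ref{nf}) the first two equations of (\ref{sys}) are evident, and $\chi_\alpha=0$, $\chi_i=f_i\,dz^i$. The forms $\Gamma^i{}_\alpha$ and $\Gamma^\alpha{}_i$ are multiples of $dz^i$. For $i\ne j$ we have $2\eta_i\Gamma^i{}_j=\partial_j\eta_i\,dz^i-\partial_i\eta_j\,dz^j$. So (\ref{chi}) reduces to the stated condition.

Conversely, the commuting self-adjoint maps $K_X$ are diagonal in an orthonormal frame $e_a$, with coframe $\vartheta^a$. Symmetry of $K$ gives $\chi_a=c_a\vartheta^a$. The non-zero forms $\chi_i$ are thus distinct, and the frame can be chosen smooth on the dense open set where their number $m$ is locally constant. By (\ref{chi}), locally $\chi_i=dz^i$, and $\Gamma^\alpha{}_i$ is a multiple of $\vartheta^i$. Hence $d\vartheta^\alpha=-\Gamma^\alpha{}_\beta\wedge\vartheta^\beta$. So the system $\vartheta^\alpha=0$ has first integrals $y^\alpha$, and $\sum\pm(\vartheta^\alpha)^2$ has zero Lie derivative along each $e_i$. This is (\ref{nf}) with $f_i=1$. $\square$

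\medskip
\textit{Special case:} static metrics. For $m=1$ there is no condition. Adding $\Gamma^t_{tt}=f(t)$, with $f$ arbitrary, to the Christoffel symbols of any static metric gives a twin.

\textit{Special case:} $g=-dt^2+A(t)^2\sum(dz^i)^2$. All the $f_i$ are arbitrary, and $K(\partial_t,\cdot)=0$. The comoving flow stays free and keeps its Hubble law $v=(\dot A/A)\,\xi$. The Hubble function of this flow and all the accelerations together do not detect $K$.

\subsection{Twins of Einstein metrics}

Let again $n=4$ and $\mathring R_{ab}=\Lambda g_{ab}$. Call $g$ \emph{regular} if $\mathring R$ is invertible on bivectors on a dense set. For $\Lambda=0$ this means $\det Q\neq0$ on a dense set. Brans \cite{Br} proved that no vacuum field of Petrov type I has an identically vanishing Weyl eigenvalue (see also \cite{Ba}). For types II and D the eigenvalues are non-zero. So all vacuum fields of types I, II and D are regular.

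\medskip
(c) \textit{The volume-preserving twins of a regular Einstein metric are exactly the solutions of (\ref{sys}). A proper one is not the Levi-Civita connection of any metric.}

Proof: By 2(b), $R=\mathring R$. The Bianchi identities of $\nabla$ and $D$ then give $\cyc[K_X,\mathring R(Y,Z)]=0$. Let $k_X$ be the skew-adjoint part of $K_X$. Since $\mathring R(Y,Z)$ is skew-adjoint, $k$ satisfies the same equation.

Take an orthogonal basis $I_j$ of self-dual bivectors with $I_j^2=-1$, and let $\omega_j$ be the corresponding 2-forms. The self-dual parts of $k$ and $\mathring R$ are $k_jI_j$ and $M_{lm}I_l\otimes\omega_m$, with 1-forms $k_j$ and a symmetric matrix $M$. The equation becomes $\epsilon_{ijl}\,k_j\wedge M_{lm}\omega_m=0$. Where $M$ is invertible, put $k_j=M_{jp}\kappa_p$ and use
\[
\epsilon_{ijl}M_{jp}M_{lm}=\det M\,(M^{-1})_{iq}\,\epsilon_{qpm}.
\]
This gives $\kappa_p\wedge\omega_m=\kappa_m\wedge\omega_p$, or dually $I_m\kappa_p=I_p\kappa_m$. Write $\kappa_p=I_pb_p$ (no sum). Then $b_p=-b_m$ for all three pairs $p\neq m$, so all $b_p$ vanish. As $k$ is real, $k=0$ on a dense set and hence everywhere.

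Thus $K$ is totally symmetric. The skew-adjoint and self-adjoint parts of (\ref{RK}) are the other two equations of (\ref{sys}). The converse is (a).

A metric parallel for $\nabla$ is invariant under all $R(X,Y)$. On a dense set these span the Lorentz algebra of $g$, so the metric is conformal to $g$. Then $-2K_{abc}=\nabla_ag_{bc}=\beta_ag_{bc}$ for some $\beta$, and total symmetry forces $K=0$. $\square$

\medskip
(d) \textit{Wherever a volume-preserving twin of a regular Einstein metric differs from $D$, the invariants $\tr Q^2$ and $\tr Q^3$ are real. In particular, a vacuum field with $\sC_{abcd}C^{abcd}\neq0$ on a dense set has no proper volume-preserving twin.}

Proof: By (c), $\pi K=K$, so (\ref{key}) becomes $(\pi+1)LK=0$. The identity $2\pi^2=\pi+1$ shows that $-1$ is not an eigenvalue of $\pi$. Hence
\begin{equation}
LK=0 . \label{LK}
\end{equation}
Suppose that the spectrum of $Q$ at an event is not invariant under complex conjugation. If no eigenvalue is real, (\ref{det}) and (\ref{LK}) give $K_{abc}=\beta_ag_{bc}$, so $K=0$. If $\lambda_1$ is real, then $\lambda_2$ and $\lambda_3$ are non-real, distinct and not conjugate. Then $d_{11}$ is the only vanishing $d_{jk}$ in (\ref{dA}), and $K$ has only the components $x_0$ and $x_{11}$. By (\ref{pi}), the components $22$ and $12$ of $\pi K=K$ are $x_0+x_{11}=0$ and $x_0-x_{11}=0$. Again $K=0$.

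Finally, $\sC_{abcd}C^{abcd}$ is a non-zero constant multiple of $\operatorname{Im}\tr Q^2$. Where it does not vanish the type is I, II or D, so the vacuum field in the statement is regular. $\square$

\medskip
(e) \textit{An Einstein metric of type D has a proper twin on some open set if and only if its Weyl eigenvalues are real on some open set.}

Proof: The eigenvalues are $\lambda,\lambda,-2\lambda$. If $\lambda$ is real on no open set, 3(d) applies to every open set.

Let $\lambda$ be real on an open set. Ferrando and S\'aez \cite[Sections 4 and 5]{FS} proved that a type D metric with zero Cotton tensor and a Weyl eigenvalue of constant argument is locally $\Omega^{-2}(\sigma_-+\sigma_+)$. Here $\sigma_-$ and $\sigma_+$ are a Lorentzian and a Riemannian 2-metric. The Einstein condition says that $\mathrm{Ric}+2\Omega^{-1}\mathrm{Hess}\,\Omega$, computed for the product metric, is proportional to that metric. Its mixed components give $\Omega=\Omega_-+\Omega_+$, with $\Omega_\pm$ functions on the factors. Its components on the second factor show that $\mathrm{Hess}\,\Omega_+$ is proportional to $\sigma_+$.

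On a smaller open set, either $\Omega_+$ is constant, or $|d\Omega_+|$ is non-zero and constant on the level curves of $\Omega_+$. In both cases there are Gaussian co-ordinates with $\sigma_+=dy^2+\eta(y,z)\,dz^2$ and $\Omega_+=\Omega_+(y)$. So $g$ has the form (\ref{nf}) with $m=1$, and (a) and (b) give proper twins. $\square$

\subsection{The Schwarzschild field}

Let
\[
g=-\Big(1-\frac{r_g}r\Big)dt^2+\Big(1-\frac{r_g}r\Big)^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad r>r_g>0,
\]
on the product of a rectangle in $(t,r)$ and a connected open subset of the sphere.

\medskip
(f) \textit{The volume-preserving twins of $g$ are exactly}
\begin{equation}
K=f(t)\,\partial_t\otimes dt\otimes dt+K_S , \label{schw}
\end{equation}
\textit{where $f$ is arbitrary and $K_S$ is a solution of (\ref{sys}) for the unit sphere, independent of $t$ and $r$. The spherically symmetric ones are those with $K_S=0$.}

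Proof: By (c) we have to solve (\ref{sys}). The tensor $Q$ is diagonalizable with real eigenvalues $\lambda_2=\lambda_3\neq\lambda_1$. By (\ref{dA}), the kernel of $L$ is spanned by $s_0,s_{11},s_{22},s_{23},s_{32},s_{33}$. These are the $s_A$ that commute with $s_{11}$. The eigenspaces of $s_{11}$ are the $(t,r)$-plane and the tangent plane of the sphere. By (\ref{LK}), $K$ is therefore the sum of a tensor $K_B$ on the first plane and a tensor $K_S$ on the second.

Let $X,Y$ be lifted from the rectangle and $V,W,W'$ from the sphere, whose connection is $D^S$. With $\alpha=dr/r$,
\[
D_XV=D_VX=\alpha(X)V,\qquad D_VW=D^S_VW-g(V,W)\,\alpha^\sharp .
\]
Denote by $\partial$ the derivative of components along the other factor. The equation $(D_VK)(X,Y)=(D_XK)(V,Y)$ reads
\[
(\partial_VK_B)(X,Y)+\alpha(K_B(X,Y))\,V=0 .
\]
Both terms vanish separately. By total symmetry, $K_B=f(t,r)\,\partial_t\otimes dt\otimes dt$. On the $(t,r)$-plane, (\ref{chi}) reduces to $\partial_rf=0$. Next,
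\begin{align*}
(D_XK)(V,W)&=(\partial_XK_S)(V,W)-\alpha(X)K_S(V,W),\\
(D_VK)(X,W)&=-\alpha(X)K_S(V,W),\\
(D_VK)(W,W')&=(D^S_VK_S)(W,W')-g(V,K_S(W,W'))\,\alpha^\sharp .
\end{align*}
The remaining conditions in (\ref{sys}) are thus $\partial_XK_S=0$ and the system (\ref{sys}) on the sphere. A rotation by the angle $\pi$ about a point of the sphere reverses the sign of $K_S$ at that point. So spherical symmetry forces $K_S=0$. $\square$

\medskip
Since the sphere is Riemannian, (b) gives the local form of $K_S$ on a dense open set. An example is $K_S=h(\varphi)\,\partial_\varphi\otimes d\varphi\otimes d\varphi$.

\textit{Special case:} $K_S=0$. For a unit velocity $u$ along $\partial_t$ and a radial $\xi$,
\[
a_z=\frac{r_g}{r^3}\,\xi,\qquad a_c=0\qquad\text{for every }f .
\]
This is the value found in \cite{M1} for $f=0$. The orbits nevertheless depend on $f$. The auto-parallel equations for $t$ and $\varphi$ in the equatorial plane show that $(1-r_g/r)\,\dot t\,\exp\int f\,dt$ and $r^2\dot\varphi$ are constant. Hence
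\begin{equation}
\frac{r^2}{1-r_g/r}\,\frac{d\varphi}{dt}=\mathrm{const}\cdot\exp\int f\,dt .
\end{equation}
The left side is conserved in Einstein's theory. A non-zero constant $f$ gives a stationary, spherically symmetric space in which it drifts exponentially, while all centrifugal and Coriolis' accelerations keep their Schwarzschild values.

\section{Conclusions}

Whether the accelerations of Einstein's theory admit a non-Riemannian model depends on the Weyl eigenvalues. If none of them is real on a dense set, the Coriolis accelerations fix the trajectories, and the centrifugal (centripetal) accelerations then fix the connection. This is the case for the rotating Kerr field. Static fields, and locally all type D Einstein fields with real eigenvalues, have infinite-dimensional families of twins. For the Schwarzschild field, the accelerations $a_z$ and $a_c$ of Section 2 therefore give no bound on the non-metricity (\ref{schw}).

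Two questions are not settled here. One is the classification of twins for vacuum fields of Petrov types III and N. The other is whether a field with a real Weyl eigenvalue can have a twin that preserves no volume.

\end{document}
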